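\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\debproof{\noindent{\bf Proof.} }
\def\finproof{\hfill{\small $\Box$}\medskip}

\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oD}{\overline{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lem}{Lemma}[section]
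\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Non-uniqueness of the conductivity in a three-dimensional\\
inverse eddy current problem\\ with finitely many sources and frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of the conductivity in an eddy current model from finitely many
experiments. The data are known not to determine the secondary current induced by an
anomaly. We prove that they do not determine the conductivity itself.
Fix any finite set of sources and frequencies, and a ball in the conductor.
Then every conductivity in an open dense set belongs to smooth families of arbitrarily
large dimension, whose members differ only in the ball and generate exactly the same
fields outside it. All these conductivities are real, scalar, uniformly positive, and
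smooth in the ball. We also construct arbitrarily weak smooth anomalies with identical data
and different supports. The main step is to show that the adjoint of the linearized
problem is generically of finite type. The Nash--Moser theorem and a constant rank
argument then give exact solutions of the nonlinear problem.
\end{abstract}

\section{Introduction}\label{sect1}

In eddy current imaging, coils placed in the air excite low frequency fields in a
conducting body, and the conductivity is sought from the response. The technique is used in
nondestructive testing and in geophysical exploration. The response can be sampled very
densely, but any survey employs only finitely many sources and frequencies.
It is therefore natural to ask whether such data, if complete and free of noise,
determine the conductivity.

Chen, Liang and Zou \cite{CLZ} studied this question for one source and one frequency.
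They write the conductivity as $\sigma_0+\sigma$, with known background $\sigma_0$, and aim
to recover the anomaly $\sigma$ and its support from the tangential electric field on a
surface $\Gamma$. Building on the analysis of non-radiating sources in \cite{ACV}, they show in
\cite[Theorem 3.2]{CLZ} that the data do not determine the secondary current
$\sigma\bE(\sigma)$. This is a statement about a linear inverse source problem. The competing
currents are not shown to have the form $\sigma'\bE(\sigma')$, and this is a severe
restriction, since a current is a complex vector field while $\sigma'$ is one real function.
Thus the theorem leaves open whether two conductivities can have the same data.

Uniqueness results for related problems use more data or fewer unknowns. The support
of a conductor in an insulating background is determined by the responses to all sources
\cite{AH,CJ}. Huang, Ren and Tang \cite{HRT} determine certain axisymmetric
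conductivities from magnetic responses. For the static conductivity equation, finitely many
measurements suffice on finite-dimensional classes \cite{AS}, and even one random
experiment does \cite{ASS}. In the opposite direction, the constructions closest to ours are
those of Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN} and of Chesnel, Hyv\"onen and
Staboulis \cite{CHS}. They produce perturbations which are invisible to finitely many sources
\emph{and finitely many receivers}, so that finitely many scalar equations have to be
solved. Counterexamples for the static equation with full data use singular anisotropic
media \cite{GLU} or, in a recent announcement by OpenAI reported in \cite[Section 3]{ASS},
merely bounded measurable ones. We know of no earlier construction of smooth scalar
conductivities for which prescribed eddy current sources generate the same exterior fields.

In this paper we give such a construction, for every finite set of sources and frequencies.
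Let $D$ be a ball in the conductor in which the permeability is constant. Our main result,
Theorem \ref{thm:main}, says that for an open dense set of conductivities that are smooth
in $\oD$, and for every $n$, there is an $n$-parameter family of perturbations supported in
$\oD$ which leaves all the fields \emph{unchanged in the whole complement of $\oD$}.
Theorem \ref{thm:supp} adds that the support of the anomaly is not determined either.
Hence the non-uniqueness in \cite{CLZ} is realized by actual conductivities, it is generic,
and it cannot be removed by adding finitely many experiments.

We regard the field equations as an underdetermined system for the fields and the
conductivity together, and look for compactly supported deformations of a solution.
This point of view, and the counting argument in Lemma \ref{lem:kernel}, come from
Gromov \cite[Section 2.3]{Gromov}. Localized deformation modulo a finite-dimensional cokernel
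is familiar from Corvino's work \cite{Corvino}. The passage from injectivity of a symbol
at complex covectors to solution operators with controlled support goes back to Smith
\cite{Smith}, and is developed in general by Isett, Mao, Oh and Tao \cite{IMOT}.
The difficulty here is that the coefficients of the linearized system are the fields of the given
sources, which we are not free to choose. The main new step, Lemma \ref{lem:generic},
obtains the symbol condition by varying the conductivity alone. It rests on the branch points
of the Green tensor along complex null lines.

Section \ref{sect2} recalls the forward problem and describes the dependence of the fields
on the conductivity. Section \ref{sect3} treats the linearized problem and its adjoint.
The non-uniqueness theorems are proved in Section \ref{sect4}, and Section \ref{sect5}
contains some closing remarks.

\section{The forward problem}\label{sect2}

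We keep the setting of \cite[Section 2]{CLZ}. The bounded convex domain $\Omega\subset\R^3$
is divided into two simply connected polyhedra, the air $\Omega_0$ and the conductor
$\Omega_c$. The measurement surface $\Gamma$ is a part of $\partial\Omega$ adjacent to the air,
and $\Gamma_D=\partial\Omega\setminus\overline\Gamma$. The permeability $\mu$ and the permittivity
$\varepsilon$ are positive and piecewise constant. The total conductivity
$\gamma=\sigma_0+\sigma$ is real, bounded and bounded away from zero in $\Omega_c$, and
is zero in $\Omega_0$. Throughout, $u\cdot v=\sum u_iv_i$ is bilinear on $\C^3$,
and $|u|$ is the Hermitian norm.

\subsection{The eddy current model and the inverse problem}

For a frequency $\omega>0$ and a divergence-free source $\bJ\in L^2(\Omega)^3$ compactly
supported in $\Omega_0$, the electric field satisfies
\[
\nabla\times(\mu^{-1}\nabla\times\bE)-i\omega\gamma\bE=i\omega\bJ\ \mbox{ in }\Omega,
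\qquad \nabla\cdot\varepsilon\bE=0\ \mbox{ in }\Omega_0,
\]
with $\bn\times\bE=0$ on $\Gamma_D$, and $\bn\times\nabla\times\bE=0$, $\bn\cdot\bE=0$ on $\Gamma$.
Let $\bY$ be the space of $\bu\in H({\bf curl};\Omega)$ such that $\bn\times\bu=0$ on $\Gamma_D$
and $\int_{\Omega_0}\varepsilon\bu\cdot\nabla\phi\,dx=0$ for all $\phi\in H^1(\Omega_0)$ vanishing on
$\partial\Omega_0\setminus\Gamma$. The weak problem is to find $\bE\in\bY$ with
\begin{equation}\label{weak}
a_{\omega,\gamma}(\bE,\bF):=\int_\Omega\big(\mu^{-1}\nabla\times\bE\cdot\nabla\times\overline\bF
-i\omega\gamma\bE\cdot\overline\bF\big)dx=i\omega\int_\Omega\bJ\cdot\overline\bF\,dx
\quad\forall\,\bF\in\bY.
\end{equation}
We use only two properties of the Hilbert space $\bY$. It contains $C_0^\infty(\Omega_c)^3$, and
\[
\|\bu\|_{H({\bf curl};\Omega)}\le C\big(\|\nabla\times\bu\|_{L^2(\Omega)}+\|\bu\|_{L^2(\Omega_c)}\big)
\quad\forall\,\bu\in\bY;
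\]
see the proof of \cite[Lemma 2.1]{CLZ}. Hence $(1+i)a_{\omega,\gamma}$ is coercive and
\eqref{weak} is uniquely solvable.

Fix $N$ arbitrary experiments $(\omega_j,\bJ_j)$, with frequencies not necessarily distinct,
and denote their fields by $\bE_j(\gamma)$. The inverse problem is to find $\gamma$
from $\bn\times\bE_j(\gamma)|_\Gamma$, $1\le j\le N$.

For an open ball $B$, let $C^\infty_{\oB}$ be the Fr\'echet space of smooth functions on $\R^3$
supported in $\oB$. Fix an open ball $D\Subset\Omega_c$ in which $\mu$ is constant, and
a conductivity $\gamma_*$ whose restriction to $\oD$ is smooth; $\gamma_*=\sigma_0$ is an
example. We work in the convex set
\[
\cA=\big\{\gamma_*+s~\big|~s\in C^\infty_{\oD}\mbox{ real},\ \gamma_*+s>0\mbox{ on }\oD\big\},
\]
with the topology of $C^\infty_{\oD}$.

\subsection{Dependence of the fields on the conductivity}

In $D$ we have $L_j\bE_j=0$, where
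\[
L_j=L_j^\gamma=\nabla\times\nabla\times{}-\kappa_j\gamma,\qquad \kappa_j=i\omega_j\mu .
\]
Because $\gamma$ is real, the conjugate fields must be considered as well. We put
$\kappa_{j+N}=\overline{\kappa_j}=-\kappa_j$ and $\bE_{j+N}=\overline{\bE_j}$, so that $L_j\bE_j=0$
for $1\le j\le 2N$. With $\bb=\nabla\gamma/\gamma$, the following identities hold for any field $\bu$:
\begin{equation}\label{AB}
\begin{split}
\mathsf A_j\bu&:=\nabla\cdot\bu+\bb\cdot\bu=-(\kappa_j\gamma)^{-1}\nabla\cdot L_j\bu,\\
\mathsf B_j\bu&:=\Delta\bu+\nabla(\bb\cdot\bu)+\kappa_j\gamma\bu=\nabla\mathsf A_j\bu-L_j\bu .
\end{split}
\end{equation}
For $j\le N$ and $\bc\in C_0^\infty(D)^3$, define $\cG_j\bc\in\bY$ by
\[
a_{\omega_j,\gamma}(\cG_j\bc,\bF)=\mu^{-1}\int_D\bc\cdot\overline\bF\,dx\quad\forall\,\bF\in\bY .
\]
Then $L_j\cG_j\bc=\bc$ in $D$, and $\cG_jL_j\bw=\bw$ for $\bw\in C_0^\infty(D)^3$.

\begin{lem}\label{lem:dep}
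Let $j\le N$. The maps $\cG_j:C_0^\infty(D)^3\to C^\infty(D)^3$ and
$\bE_j:\cA\to C^\infty(D)^3$ are continuous. On finite-dimensional affine slices of $\cA$,
$\bE_j$ is real analytic with values in $C^q(\oB)^3$, for all $q$ and all balls $B\Subset D$.
Its derivative in a direction $s\in C_0^\infty(D)$ is $\bE_j'(\gamma)s=\kappa_j\cG_j(s\bE_j)$.
A solution of $L_j\bu=0$ in $D$ which vanishes on a nonempty open set vanishes in $D$.
\end{lem}
\debproof
The principal part of $\mathsf B_j$ is the Laplacian. So \eqref{AB} gives interior regularity and
interior estimates, and Aronszajn's theorem \cite{Ar} gives unique continuation.
The form $a_{\omega_j,\gamma}$ is affine in $\gamma$ and stays coercive under small complex
perturbations in $L^\infty(\Omega_c)$. Hence $\bE_j$ is holomorphic with respect to such
perturbations, with values in $\bY$. The interior estimates bound $\bE_j$ locally uniformly
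in each $C^q(\oB)^3$ when the perturbations are smooth. Interpolation and Cauchy's formula now
give the continuity and the analyticity. The derivative is found by differentiating \eqref{weak}.
\finproof

Suppose that a linear combination of fields with the same frequency vanishes in $D$ for
one $\gamma\in\cA$. Then the same field solves \eqref{weak} for every $\gamma\in\cA$, so this
combination carries no information. For each frequency we keep a basis of a complement of
the space of such combinations. If no experiment is left, the theorems below are trivial.
In view of unique continuation, we may therefore assume from now on that
\begin{equation}\label{indep}
\begin{array}{l}
\mbox{for every $\gamma\in\cA$ and every $\kappa$, the fields $\bE_j(\gamma)$ with $\kappa_j=\kappa$, $j\le 2N$,}\\
\mbox{are linearly independent on every nonempty open subset of $D$.}
\end{array}
\end{equation}

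Next let $\gamma$ be equal to a constant $g$ in a ball. For $\kappa\in\{\kappa_1,\dots,\kappa_{2N}\}$,
let $k=k_\kappa$ be the square root of $\kappa g$ with positive imaginary part. The operator
$\nabla\times\nabla\times{}-k^2$ has the fundamental solution
$G_\kappa=(I+k^{-2}\nabla\nabla^T)\,e^{ikr}/(4\pi r)$, where $r=(x\cdot x)^{1/2}$. For $x\ne0$,
\begin{equation}\label{green}
G_\kappa(x)=\frac{e^{ikr}}{4\pi r}\Big\{\Big(1+\frac{i}{kr}-\frac1{k^2r^2}\Big)I
-\Big(1+\frac{3i}{kr}-\frac3{k^2r^2}\Big)\frac{xx^T}{r^2}\Big\}.
\end{equation}

\begin{lem}\label{lem:dipole}
Let $\gamma\in\cA$ be constant in a ball $B_0\Subset D$ centered at the origin.
Let $s_n$ be real mollifiers concentrating at $y\in B_0$. Then for $1\le j\le 2N$,
\[
\bE_j'(\gamma)s_n\longrightarrow\kappa_jG_{\kappa_j}(\cdot-y)\bE_j(y)+\bh_{j,y}
\quad\mbox{in }C^\infty(B_0\setminus\{y\})^3 .
\]
Here $\bh_{j,y}$ is real analytic in $B_0$, and its Taylor series at $0$ converges in
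$\{x\in\C^3\,|\,|x|<\rho\}$, where $\rho>0$ depends only on $B_0$.
\end{lem}
\debproof
By conjugation it suffices to take $j\le N$. Put $\bu_n=\kappa_jG_{\kappa_j}*(s_n\bE_j)$, and choose
$\chi\in C_0^\infty(B_0)$ equal to $1$ near $y$. For large $n$, the field
$\bc_n=L_j(\chi\bu_n)-\kappa_js_n\bE_j$ is supported in $\supp\nabla\chi$, and it converges with
all its derivatives. Therefore
\[
\bE_j'(\gamma)s_n-\bu_n=(\chi-1)\bu_n-\cG_j\bc_n
\]
converges in $C^\infty(B_0)^3$ to a solution $\bh_{j,y}$ of $L_j\bh=0$. By \eqref{AB},
$(\Delta+k^2)\bh_{j,y}=0$ with $k=k_{\kappa_j}$. Thus $e^{kx_4}\bh_{j,y}(x)$ is harmonic in
$B_0\times\R$, and the last assertion follows from the derivative estimates for harmonic functions.
\finproof

\section{The linearized problem}\label{sect3}

Let $z=(\gamma,\bE_1,\dots,\bE_N)$ consist of a positive smooth function and $N$ smooth
fields, which need not solve any equation. The linearization at $z$ of the system $L_j^\gamma\bE_j=0$,
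with respect to all the unknowns, is the real-linear operator
\begin{equation}\label{lin}
\cL_z(s,\bw)=\big(L_j^\gamma\bw_j-\kappa_js\bE_j\big)_{j=1}^N ,
\end{equation}
where $s$ is real and the $\bw_j$ are complex. For $\gamma\in\cA$ we write
$z(\gamma)=(\gamma,\bE_1(\gamma),\dots,\bE_N(\gamma))$.

\subsection{The adjoint system}

The complexification of $\cL_z$ is given by \eqref{lin} with $1\le j\le 2N$,
complex $s$ and independent $\bw_1,\dots,\bw_{2N}$. Its formal transpose acts on
$\bF=(\bF_1,\dots,\bF_{2N})$ by
\[
\cL_z^t\bF=\big((L_j\bF_j)_{j=1}^{2N},\,-\mathsf Q_0\bF\big),\qquad
\mathsf Q_0\bF=\sum_{j=1}^{2N}\kappa_j\bE_j\cdot\bF_j .
\]
We differentiate the last component repeatedly and eliminate Laplacians. If
$\mathsf Q_m\bF=\sum_{j,|\alpha|\le m}\ba_{j\alpha}\cdot\partial^\alpha\bF_j$, we set
\[
\mathsf Q_{m+1}\bF=\frac12\Big(\Delta\mathsf Q_m\bF-\sum_{j,|\alpha|\le m}
\ba_{j\alpha}\cdot\partial^\alpha\mathsf B_j\bF_j\Big).
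\]
The terms of order $m+2$ cancel, so $\mathsf Q_m$ has order at most $m$ for every $m$.
By \eqref{AB} and induction, each of $\mathsf A_j\bF_j$, $\mathsf B_j\bF_j$, $\mathsf Q_m\bF$ is a
differential operator applied to $\cL_z^t\bF$. All the coefficients involved are polynomials
in $1/\gamma$ and in the derivatives of $\gamma,\bE_1,\dots,\bE_{2N}$.

Fix $\ell\ge2$. Enumerate by an index $\nu$ the scalar operators $\mathsf A_j\bF_j$, the components of
$\mathsf B_j\bF_j$, and $\mathsf Q_m\bF$ for $m\le\ell$. Assign to them the orders $m_\nu=1$, $2$
and $m$, respectively. Let $\varrho_\nu(x,\xi)$ be the part of order $m_\nu$ of the $\nu$th
operator, with $\partial$ replaced by $\xi$. It is a row vector of length $6N$. Consider the linear map
\[
S_\ell(x):\ (\pi_\nu)\longmapsto\sum_\nu\pi_\nu(\xi)\,\varrho_\nu(x,\xi),
\]
where $\pi_\nu$ ranges over the homogeneous polynomials of degree $\ell-m_\nu$. We call $z$
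\emph{$\ell$-regular at $x$} if $S_\ell(x)$ is onto the space of all rows of $6N$ homogeneous
polynomials of degree $\ell$. In monomial bases this means that
$\det(S_\ell S_\ell^*)(x)\ne0$, which is an open condition on a finite jet of $z$.
A conductivity $\gamma\in\cA$ is called $\ell$-regular at $x$ if $z(\gamma)$ is.

\begin{lem}\label{lem:finite}
On the set where $z$ is $\ell$-regular, there are real-linear differential operators
$P_\alpha(z)$ and $R_\alpha(z)$, $|\alpha|=\ell$, such that
\begin{equation}\label{finite}
\partial^\alpha f=\cL_zP_\alpha(z)f+R_\alpha(z)f
\end{equation}
for all smooth $\C^{3N}$-valued $f$. The order of $R_\alpha(z)$ is at most $\ell-1$,
and all coefficients are smooth functions of a finite jet of $z$.
\end{lem}
\debproof
The right inverse $S_\ell^*(S_\ell S_\ell^*)^{-1}$ expresses $\xi^\alpha$ times any unit row
as $\sum\pi_\nu(x,\xi)\varrho_\nu(x,\xi)$. Apply $\pi_\nu(x,\partial)$ to the $\nu$th operator and
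sum over $\nu$. This gives $\partial^\alpha\bF=P'_\alpha\cL_z^t\bF+R'_\alpha\bF$, with $R_\alpha'$ of order at most
$\ell-1$. Transposition yields \eqref{finite} for the complexification of $\cL_z$.
In real coordinates this operator has real coefficients, and we take real parts.
\finproof

\subsection{Density of regular conductivities}

We first record a standard consequence of counting dimensions.

\begin{lem}\label{lem:sard}
Let $Z$ be a compact smooth manifold, $O\subset D$ an open set and $\gamma\in\cA$. Let
$\Phi=(\Phi_m)_{m\in\mathbb N}:Z\times\cA\to\C^{\mathbb N}$ have components which are smooth on $Z$
times any finite-dimensional affine slice of $\cA$. Suppose that, whenever $\Phi(\zeta,\gamma)=0$,
the map $s\mapsto\partial_\gamma\Phi(\zeta,\gamma)s$ has infinite rank on the real functions in $C_0^\infty(O)$.
Then there are real $s\in C_0^\infty(O)$, arbitrarily small in $C^\infty_{\oD}$, such that
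$\Phi(\zeta,\gamma+s)\ne0$ for all $\zeta\in Z$.
\end{lem}
\debproof
Let $\zeta\in Z$. Either some $\Phi_m(\zeta,\gamma)$ is nonzero, or $\dim Z+1$ of the functions
${\rm Re}\,\Phi_m$, ${\rm Im}\,\Phi_m$ have independent $\gamma$-differentials on a
finite-dimensional space of real test functions. Both alternatives persist in a compact neighborhood of
$\zeta$. Cover $Z$ by finitely many such neighborhoods, and let $\Sigma$ be the sum of the
corresponding spaces. For small $s\in\Sigma$, the zeros $(\zeta,s)$ of $\Phi(\zeta,\gamma+s)$ lie
in finitely many submanifolds of $Z\times\Sigma$ of dimension $\dim\Sigma-1$. Their projections to
$\Sigma$ have measure zero.
\finproof

Finite-dimensional subspaces of $\C^{\mathbb N}$ are closed under termwise limits. So the rank
condition holds as soon as the limits of $\partial_\gamma\Phi(\zeta,\gamma)s_n$, for mollifiers $s_n$
concentrating at points $y\in O$, span an infinite-dimensional space. These limits are
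given by Lemma \ref{lem:dipole}.

\begin{lem}\label{lem:generic}
Let $\gamma^0\in\cA$ be constant in a ball $B_0\Subset D$ with center $x_0$. Every neighborhood of
$\gamma^0$ contains a conductivity $\gamma$ with $\gamma-\gamma^0\in C_0^\infty(B_0\setminus\{x_0\})$
which is $\ell$-regular at $x_0$ for some $\ell$.
\end{lem}
\debproof
We take $x_0=0$. The set
\[
Z=\big\{(\xi,p)\in\C^3\times(\C^3)^{2N}~\big|~|\xi|=|p|=1,\ \xi\cdot\xi=0,\ \xi\cdot p_j=0
\mbox{ for all }j\big\}
\]
is a compact smooth manifold, being a sphere bundle over $\{|\xi|=1,\ \xi\cdot\xi=0\}$.
For $(\xi,p)\in Z$ and each distinct value $\kappa$ among $\kappa_1,\dots,\kappa_{2N}$, put
\[
M_\kappa(x)=\sum_{j:\,\kappa_j=\kappa}\bE_j(x)\,p_j^T,\qquad
\tau_\kappa=\tr M_\kappa=\sum_{j:\,\kappa_j=\kappa}p_j\cdot\bE_j .
\]
Then $M_\kappa\xi=0$. Where the conductivity is constant, the columns of $M_\kappa$ are
divergence-free solutions of $(\Delta+k_\kappa^2)\bu=0$, and in particular they are real analytic.

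\smallskip
\emph{Step 1.} Let $B_1\Subset B_0$ be a concentric ball and $O=B_0\setminus\overline{B_1}$.
We show that, after an arbitrarily small perturbation of $\gamma^0$ supported in $O$,
\begin{equation}\label{step1}
\mbox{for every $(\xi,p)\in Z$, some $\tau_\kappa$ does not vanish identically in $B_1$.}
\end{equation}
We apply Lemma \ref{lem:sard}, with $\Phi$ listing the values of all the $\tau_\kappa$ on a countable dense
subset of $B_1$. Let $\Phi((\xi,p),\gamma^0)=0$. By analyticity, every $\tau_\kappa$ vanishes in
$B_0$. By \eqref{indep} we can choose $\kappa$ so that $M=M_\kappa\not\equiv0$ in $B_0$.

We claim that $M+M^T\not\equiv0$ in $B_0$. Otherwise $M\xi=0$ implies that
$Mv=\eta(x)\,\xi\times v$ for all $v\in\C^3$, with a scalar function $\eta$. The columns are
divergence-free, so $\nabla\eta\times\xi=0$, that is, $\nabla\eta=(\overline\xi\cdot\nabla\eta)\xi$.
It follows that $\xi\cdot\nabla\eta=0$ and $\Delta\eta=(\overline\xi\cdot\nabla)(\xi\cdot\nabla)\eta=0$.
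Since $(\Delta+k_\kappa^2)\eta=0$ and $k_\kappa\ne0$, we get $\eta=0$, a contradiction.

By analyticity there are infinitely many $y\in O$ with $M(y)+M(y)^T\ne0$. For mollifiers
concentrating at such a point, the derivative of $\tau_\kappa$ tends to
\[
f_y(x)=\kappa\tr\big(G_\kappa(x-y)M(y)\big)+h_y(x),
\]
where $h_y$ is analytic in $B_0$. Since $\tr M(y)=0$, \eqref{green} gives, for real unit vectors $e$,
\[
\lim_{r\to0^+}r^3f_y(y+re)=\frac{3\kappa}{4\pi k_\kappa^2}\,e^TM(y)e .
\]
So $f_y$ is analytic in $B_0\setminus\{y\}$ and unbounded near $y$. A linear relation in $B_1$
among finitely many $f_y$ would extend analytically to $B_0$ minus their poles, and must
therefore be trivial. The rank is thus infinite, and \eqref{step1} follows.
The perturbed conductivity is still constant in $B_1$.

\smallskip
\emph{Step 2.} We show that, after a further arbitrarily small perturbation supported in
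$B_1\setminus\{0\}$,
\begin{equation}\label{step2}
\mbox{for every $(\xi,p)\in Z$, some }\ \Phi_m:=\sum_{j=1}^{2N}p_j\cdot(\xi\cdot\nabla)^m\bE_j(0),\ m\ge0,
\mbox{ is nonzero.}
\end{equation}
Fix $(\xi,p)\in Z$, and let $\rho$ be given by Lemma \ref{lem:dipole} for $B_1$.
For mollifiers concentrating at $y\in B_1\setminus\{0\}$, the derivative of $\Phi_m$ tends to
$\phi_y^{(m)}(0)$, where
\[
\phi_y(t)=\sum_\kappa\kappa\tr\big(G_\kappa(t\xi-y)M_\kappa(y)\big)+h_y(t),
\]
and $h_y$ is holomorphic for $|t|<\rho$. Here \eqref{green} is continued holomorphically from $t=0$.
If $\xi\cdot y\ne0$, then
\[
r^2=(t\xi-y)\cdot(t\xi-y)=|y|^2\Big(1-\frac t{t_y}\Big),\qquad t_y=\frac{|y|^2}{2\,\xi\cdot y}.
\]
By \eqref{step1} and analyticity, the set $W$ of those $y\in B_1$ for which $\xi\cdot y\ne0$, $|t_y|<\rho$
and some $\tau_\kappa(y)\ne0$ is open and nonempty. We claim that, for $y\in W$, the Taylor series of
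$\phi_y$ at $0$ has radius of convergence exactly $|t_y|$.

The radius is clearly at least $|t_y|$. Since $M_\kappa\xi=0$, the quantity
$(t\xi-y)^TM_\kappa(y)(t\xi-y)$ is affine in $t$. We can therefore write it as
$\alpha_\kappa+\beta_\kappa r^2$. By \eqref{green},
\[
\phi_y(t)-h_y(t)=\psi(r):=\frac1{4\pi}\sum_\kappa\kappa\,e^{ik_\kappa r}\Pi_\kappa(r),
\]
where $\Pi_\kappa$ is the Laurent polynomial
\[
\Pi_\kappa(r)=\frac1r\Big(1+\frac i{k_\kappa r}-\frac1{k_\kappa^2r^2}\Big)\tau_\kappa(y)
-\frac1r\Big(1+\frac{3i}{k_\kappa r}-\frac3{k_\kappa^2r^2}\Big)\Big(\beta_\kappa+\frac{\alpha_\kappa}{r^2}\Big).
\]
Suppose that the radius exceeds $|t_y|$, and let $t$ approach $t_y$ along the segment from $0$.
Then, for small $r>0$, $\psi(r)$ agrees with a holomorphic function of $r^2$ defined near $0$.
Hence $\psi(r)=\psi(-r)$ on $\C\setminus\{0\}$. The numbers $\pm k_\kappa$ are pairwise distinct,
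and distinct exponentials are linearly independent over the Laurent polynomials. So every
$\Pi_\kappa$ is zero. Its coefficients of $r^{-1}$ and $r^{-2}$ are $\tau_\kappa(y)-\beta_\kappa$
and $i(\tau_\kappa(y)-3\beta_\kappa)/k_\kappa$. Thus $\tau_\kappa(y)=0$ for all $\kappa$,
which contradicts $y\in W$ and proves the claim.

The function $|t_y|$ is positive and homogeneous of degree one in $y$, so it takes infinitely many
values on $W$. Power series with distinct radii of convergence are linearly independent.
Hence the rank is infinite, and Lemma \ref{lem:sard} gives \eqref{step2}.
The resulting conductivity $\gamma$ is constant near $0$.

\smallskip
\emph{Step 3.} Since $Z$ is compact, there is $m_0$ such that \eqref{step2} holds with $m\le m_0$.
Near $0$ we have $\bb=0$, so the symbol of $\mathsf Q_{m+1}$ is obtained from that of $\mathsf Q_m$
by applying $\xi\cdot\nabla_x$. At $x=0$, the symbols of $\mathsf B_j$, $\mathsf A_j$ and $\mathsf Q_m$
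therefore send $p\in(\C^3)^{2N}$ to
\[
(\xi\cdot\xi)p_j,\qquad \xi\cdot p_j,\qquad \sum_{j=1}^{2N}\kappa_jp_j\cdot(\xi\cdot\nabla)^m\bE_j(0).
\]
The matrix formed by these rows, for $j\le2N$ and $m\le m_0$, is injective for every
$\xi\in\C^3\setminus\{0\}$. This is obvious if $\xi\cdot\xi\ne0$, and otherwise it follows from
\eqref{step2} applied to normalized multiples of $\xi$ and $(\kappa_jp_j)$.
By the Nullstellensatz, the ideal generated by the $6N\times6N$ minors contains all monomials
$\xi^\alpha$ of some degree $\ell\ge\max(m_0,2)$. By Cramer's rule, a minor times a unit row is a
polynomial combination of the rows. The same is then true of $\xi^\alpha$ times a unit row.
Taking homogeneous parts of degree $\ell$ shows that $S_\ell(0)$ is onto.
\finproof

\begin{cor}\label{cor:dense}
For every $x_0\in D$, the conductivities which are $\ell$-regular at $x_0$ for some $\ell$ are dense in $\cA$.
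\end{cor}
\debproof
Using a cut-off function, we find an element of $\cA$ which is constant near $x_0$.
Lemma \ref{lem:generic} then gives $\gamma^1\in\cA$ which is $\ell$-regular at $x_0$.
Let $\gamma\in\cA$ be arbitrary. By Lemma \ref{lem:dep}, the value of $\det(S_\ell S_\ell^*)(x_0)$ for the
conductivity $(1-\theta)\gamma+\theta\gamma^1$ is real analytic in $\theta\in[0,1]$. It is nonzero at
$\theta=1$, and hence for all small $\theta>0$.
\finproof

\subsection{Solutions of the linearized system supported in a ball}

For a ball $B\Subset D$, consider the real Fr\'echet spaces
\[
\cY=C^\infty_{\oB}(\R^3;\C^{3N}),\qquad \cX=C^\infty_{\oB}(\R^3;\R)\times\cY ,
\]
graded by the $H^q$-norms $\|\cdot\|_q$. Let $d_B(z)$ be the codimension of $\cL_z\cX$ in $\cY$.

We use the terminology of Hamilton \cite{Ham}. A continuous map $P$ is tame if, locally,
$\|P(u)\|_q\le C_q(1+\|u\|_{q+q_0})$ for a fixed $q_0$ and all large $q$. It is smooth tame if it is smooth and
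all its derivatives are tame. The spaces $C^\infty(\oB)$, $\cX$, $\cY$ and their products with
finite-dimensional spaces are tame spaces \cite[Section II.1.3]{Ham}. Nonlinear differential
operators and compositions of smooth tame maps are smooth tame \cite[Section II.2]{Ham}.
We also need the following results.
\begin{itemize}
\item[(H1)] If a smooth tame family of invertible linear maps has a tame family of inverses,
then the family of inverses is smooth tame \cite[Theorem II.3.1.1]{Ham}.
\item[(H2)] Let $P$ be a smooth tame map from a neighborhood of $0$ in a tame space into a tame
space, with $P(0)=0$. If the derivatives $DP(u)$ have a smooth tame family of right inverses,
then there is a smooth map $\Psi$, defined near $0$, with $\Psi(0)=0$ and $P\circ\Psi={\rm id}$
\cite[Theorem III.1.1.3]{Ham}.
\item[(B)] Let $\vartheta\in C_0^\infty(B)$ be real with integral $1$. Bogovski\u{\i}'s operator $T$ satisfies
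$\nabla\cdot Tf=f-\vartheta\int f\,dx$. For each $q\ge0$, it maps the functions in $H^q(\R^3)$ supported in $\oB$
boundedly to fields in $H^{q+1}(\R^3)^3$ supported in $\oB$ \cite[Section 3]{CM}.
\end{itemize}

\begin{lem}\label{lem:inverse}
Let $z_0$ be smooth on $\oB$ and $\ell$-regular at every point of $\oB$. Then $d_B(z_0)<\infty$.
Let $\cC$ be a complement of $\cL_{z_0}\cX$ in $\cY$. For $z$ near $z_0$ in $C^\infty(\oB)$, and for
real-linear $\Lambda:\cC\to\cY$ near the inclusion, the operators
\[
\cX\times\cC\ni(X,\bc)\longmapsto\cL_zX+\Lambda\bc\in\cY
\]
have a smooth tame family of right inverses. In particular, $d_B(z)\le d_B(z_0)$ for $z$ near $z_0$.
\end{lem}
\debproof
Applying (B) $\ell$ times, we obtain $f=\sum_{|\alpha|=\ell}\partial^\alpha T_\alpha f+T_0f$.
Here each $T_\alpha$ gains $\ell$ derivatives and preserves support in $\oB$, and $T_0$ is a continuous
operator of finite rank from $L^2(B)^{3N}$ into $\cY$. By \eqref{finite},
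\[
\cL_zW_z=I+K_z,\qquad W_z=\sum_\alpha P_\alpha(z)T_\alpha,\qquad
K_z=-T_0-\sum_\alpha R_\alpha(z)T_\alpha .
\]
The operator $K_z$ gains one derivative and preserves support in $\oB$. Hence $I+K_z$ is Fredholm of
index zero on $L^2(B)^{3N}$, and $f\in\cY$ whenever $f\in L^2(B)^{3N}$ and $(I+K_z)f\in\cY$.
As $\cY$ is dense, we can choose a basis $f_1,\dots,f_e\in\cY$ of a complement of the $L^2$-range
of $I+K_{z_0}$. Then $\cY=(I+K_{z_0})\cY+{\rm span}\{f_i\}$, so $d_B(z_0)\le e$.

Write $f_i=\cL_{z_0}X_i+\bc^i$ with $X_i\in\cX$ and $\bc^i\in\cC$. Choose $L^2$-continuous real
functionals $\lambda_1,\dots,\lambda_e$ which restrict to a basis of the dual of $\ker(I+K_{z_0})$. Put
\[
\widetilde W_zf=\Big(W_zf+\sum_i\lambda_i(f)X_i,\ \sum_i\lambda_i(f)\bc^i\Big)\in\cX\times\cC .
\]
The operator in the statement maps $\widetilde W_zf$ to $(I+\widetilde K)f$, where
\[
\widetilde Kf=K_zf+\sum_i\lambda_i(f)\big(\cL_zX_i+\Lambda\bc^i\big).
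\]
When $z=z_0$ and $\Lambda$ is the inclusion, $I+\widetilde K=I+K_{z_0}+\sum\lambda_i(\cdot)f_i$ is
invertible on $L^2$. It remains so nearby, with uniformly bounded inverse, and by the regularity
property above it is also bijective on $\cY$.

The Moser estimates for products and compositions give, in a fixed neighborhood and with a fixed $q_0$,
\[
\|\widetilde Kf\|_{q+1}\le C_q\big(\|f\|_q+\beta_q\|f\|_0\big),\qquad
\beta_q=1+\|z\|_{q+q_0}+\|\Lambda\|_{q+q_0}.
\]
If $(I+\widetilde K)f=g$, then $\|f\|_0\le C\|g\|_0$ and
$\|f\|_{q+1}\le\|g\|_{q+1}+\|\widetilde Kf\|_{q+1}$. Induction on $q$ yields
\[
\|f\|_q\le C_q\big(\|g\|_q+\beta_q\|g\|_0\big).
\]
This estimate and the resolvent identity show that $f$ is a continuous tame function of $(z,\Lambda,g)$.
By (H1) it is smooth tame, and $\widetilde W_z(I+\widetilde K)^{-1}$ is the required family.
The last assertion follows by taking $\Lambda$ to be the inclusion.
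\finproof

\begin{lem}\label{lem:kernel}
Let $\gamma\in\cA$ and $z=z(\gamma)$. For every nonempty open set $O\subset D$ there is a smooth pair
$(s,\bw)$, compactly supported in $O$, with $\cL_z(s,\bw)=0$ and $s\not\equiv0$.
\end{lem}
\debproof
In real coordinates, $\cL_z$ is a second order operator with $6N$ rows and $6N+1$ columns.
We seek a row $A$ of differential operators of order at most $q$ with $A\cL_z^t=0$.
No derivative falls on the coefficients of $A$. At each point we thus have
$6N\binom{q+5}3$ homogeneous linear equations for $(6N+1)\binom{q+3}3$ unknowns.
For large $q$ there are more unknowns than equations. Near a point of $O$ where the rank of this
linear system is maximal, it has a smooth nonvanishing solution. Then $\cL_zA^t=0$ there, and
$(s,\bw)=A^t\psi$ is nonzero for some real test function $\psi$. If $s$ were zero, we would have
$L_j\bw_j=0$ and hence $\bw_j=\cG_jL_j\bw_j=0$ for all $j$, a contradiction.
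\finproof

\section{Non-uniqueness of the conductivity and of its support}\label{sect4}

We write $d_B(\gamma)$ for $d_B(z(\gamma))$. The cokernel of $\cL_z$ need not be trivial: if
$\omega_1=\omega_2$, reciprocity gives the solution $\bF=(\bE_2,-\bE_1,0,\dots,0)$ of $\cL_z^t\bF=0$.
We do not have to compute the cokernel, because it causes no obstruction where its dimension is
locally constant.

\subsection{Exact deformations of the conductivity}

\begin{lem}\label{lem:local}
Let $\gamma\in\cA$ be $\ell$-regular at every point of $\oB$, where $B\Subset D$. Suppose that
$d_B(\gamma+s)=d_B(\gamma)$ for all real $s$ in a neighborhood of $0$ in $C^\infty_{\oB}$.
Let $O\subset B$ be open and nonempty, and let $n\ge1$. Then there are real
$s_1,\dots,s_n\in C_0^\infty(O)$ and a smooth map $t\mapsto s(t)$, from a neighborhood of $0\in\R^n$ to
the real functions in $C^\infty_{\oB}$, such that $s(0)=0$ and
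\[
\int s(t)s_i\,dx=t_i\quad(1\le i\le n),\qquad
\bE_j(\gamma+s(t))=\bE_j(\gamma)\ \mbox{ in }\Omega\setminus\oB\quad(1\le j\le N).
\]
\end{lem}
\debproof
In this proof $\bE_j$, $L_j$ and $\cG_j$ refer to $\gamma$, and $z_0=z(\gamma)$. Let $\cC$ be a
complement of $\cL_{z_0}\cX$ in $\cY$. For $U=(s,\bw,\bc)\in\cX\times\cC$, define
\[
\widetilde\bE_j=\bE_j+\bw_j+\cG_j\bc_j\in\bY,\qquad
\cP(U)=\big(L_j\bw_j+\bc_j-\kappa_js\widetilde\bE_j\big)_{j=1}^N\in\cY .
\]
Since $\cC$ is finite-dimensional and each $\cG_j\bc_j$ is smooth on $\oB$, the quadratic map $\cP$
is smooth tame, and $\cP(0)=0$. For every $\bF\in\bY$,
\[
a_{\omega_j,\gamma+s}(\widetilde\bE_j,\bF)=i\omega_j\int_\Omega\bJ_j\cdot\overline\bF\,dx
+\mu^{-1}\int_B\cP(U)_j\cdot\overline\bF\,dx .
\]
Consequently, if $U$ is small and $\cP(U)=0$, then
\begin{equation}\label{true}
\bE_j(\gamma+s)=\widetilde\bE_j=\bE_j+\bw_j+\cG_j\bc_j\quad\mbox{in }\Omega .
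\end{equation}
The derivative of $\cP$ is
\begin{equation}\label{DP}
D\cP(U)(\dot s,\dot\bw,\dot\bc)=\cL_{z_U}(\dot s,\dot\bw)+\Lambda_U\dot\bc,
\end{equation}
where $z_U=(\gamma+s,\widetilde\bE_1,\dots,\widetilde\bE_N)$ and
$\Lambda_U\dot\bc=(\dot\bc_j-\kappa_js\,\cG_j\dot\bc_j)_{j=1}^N$. By Lemma \ref{lem:inverse}, it has a
smooth tame family of right inverses $V(U)$ for $U$ near $0$.

Apply Lemma \ref{lem:kernel} in $n$ disjoint balls contained in $O$. After normalization we obtain
$U_i=(s_i,\bw^i,0)\in\ker D\cP(0)$, with $s_1,\dots,s_n\in C_0^\infty(O)$ orthonormal in $L^2$.
Put $\lambda(U)=(\int ss_i\,dx)_{i=1}^n$ and
\[
Y_i(U)=U_i-V(U)D\cP(U)U_i\in\ker D\cP(U).
\]
The matrix $\Theta(U)$ with columns $\lambda(Y_i(U))$ is the identity at $U=0$, so it is invertible for small $U$.
The derivative of the map $(\cP,\lambda):\cX\times\cC\to\cY\times\R^n$ therefore has the smooth tame family of
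right inverses
\[
(f,t)\longmapsto V(U)f+\sum_{i=1}^n\Big(\Theta(U)^{-1}\big(t-\lambda(V(U)f)\big)\Big)_i\,Y_i(U).
\]
Let $\Psi$ be the local right inverse of $(\cP,\lambda)$ given by (H2). The smooth family
$U(t)=(s(t),\bw(t),\bc(t))=\Psi(0,t)$ satisfies
\[
U(0)=0,\qquad \cP(U(t))=0,\qquad \lambda(U(t))=t .
\]

It remains to show that $\bc(t)=0$ for $t$ in a small ball. By \eqref{true}, $z_{U(t)}=z(\gamma+s(t))$.
The hypothesis then says that $\cL_{z_{U(t)}}\cX$ has codimension $\dim\cC$ in $\cY$. Since \eqref{DP} is onto,
$\Lambda_{U(t)}$ induces a surjection
\[
\cC\longrightarrow\cY\big/\cL_{z_{U(t)}}\cX .
\]
The two spaces have the same finite dimension, so this map is injective. Differentiating $\cP(U(t))=0$ and
using \eqref{DP}, we see that $\partial\bc/\partial t_i$ lies in its kernel. Hence $\bc(t)=\bc(0)=0$.
By \eqref{true}, $\bE_j(\gamma+s(t))-\bE_j(\gamma)=\bw_j(t)$, which is supported in $\oB$.
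\finproof

\subsection{The non-uniqueness theorems}

We can now prove the main result. By the reduction preceding \eqref{indep}, neither of the next two
theorems needs any independence assumption on the sources.

\begin{thm}\label{thm:main}
Let $(\omega_j,\bJ_j)$, $1\le j\le N$, be any finite set of experiments, and let $D$ and $\cA$ be as in
Section \ref{sect2}. There is an open dense set $\cA_0\subset\cA$ with the following property.
For every $\gamma\in\cA_0$ and every $n\ge1$, there is a smooth embedding $t\mapsto\gamma_t$ of a
neighborhood of $0\in\R^n$ into $\cA$ such that $\gamma_0=\gamma$ and
\[
\bE_j(\gamma_t)=\bE_j(\gamma)\quad\mbox{in }\Omega\setminus\oD,\qquad 1\le j\le N .
\]
In particular, all the conductivities $\gamma_t$ give the same data $\bn\times\bE_j$ on $\Gamma$.
\end{thm}
\debproof
Let $\mathcal U\subset\cA$ be open and nonempty, and fix $x_0\in D$. By Corollary \ref{cor:dense},
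some element of $\mathcal U$ is $\ell$-regular at $x_0$. By Lemma \ref{lem:dep}, we can shrink
$\mathcal U$ and choose a ball $B\Subset D$ around $x_0$ so that all elements of $\mathcal U$ are
$\ell$-regular on $\oB$. By Lemmas \ref{lem:dep} and \ref{lem:inverse}, the integer-valued function $d_B$ is
upper semicontinuous on $\mathcal U$. The set where it attains its minimum is therefore open and
nonempty, and Lemma \ref{lem:local} applies at each of its points. The map
$t\mapsto\gamma_t=\gamma+s(t)$ is an embedding, since $t_i=\int(\gamma_t-\gamma)s_i\,dx$.
We let $\cA_0$ be the union of the open sets obtained in this way from all $\mathcal U$.
\finproof

\begin{rem}\rm
Theorem \ref{thm:main} realizes the non-uniqueness of the secondary current by actual
conductivities. Write $\sigma_t=\gamma_t-\sigma_0$ and $\sigma=\gamma-\sigma_0$, and suppose that
$\bE_j(\gamma)\not\equiv0$ in $D$. The difference $\bw=\bE_j(\gamma_t)-\bE_j(\gamma)\in C_0^\infty(D)^3$ satisfies
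\[
\nabla\times\nabla\times\bw-\kappa_j\sigma_0\bw=\kappa_j\big(\sigma_t\bE_j(\gamma_t)-\sigma\bE_j(\gamma)\big).
\]
If the right-hand side vanishes, then $\bw=0$ by the energy identity, so $(\sigma_t-\sigma)\bE_j(\gamma)=0$.
Unique continuation forces $t=0$. Thus for $t\neq0$ the currents $\sigma_t\bE_j(\gamma_t)$ and
$\sigma\bE_j(\gamma)$ are different, although they radiate the same exterior field.
\end{rem}

The inverse problem of \cite{CLZ} also asks for the support of the anomaly. This too is not determined.

\begin{thm}\label{thm:supp}
Let $\sigma_0>0$ be a constant background, and fix any finite set of experiments. Every neighborhood of
$0$ in $C^\infty_{\oD}$ contains real functions $\sigma,\sigma'\in C_0^\infty(D)$ such that
$\supp\sigma'\not\subset\supp\sigma$ and
\[
\bE_j(\sigma_0+\sigma')=\bE_j(\sigma_0+\sigma)\quad\mbox{in }\Omega\setminus\oD,\qquad 1\le j\le N .
\]
\end{thm}
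\debproof
Take $\gamma_*=\sigma_0$. Lemma \ref{lem:generic} gives $\gamma^1$ arbitrarily close to $\sigma_0$,
with $\gamma^1-\sigma_0\in C_0^\infty(D)$, which equals $\sigma_0$ near a point $x_0\in D$ and is
$\ell$-regular at $x_0$. Choose a ball $B\Subset D$ around $x_0$ such that $\gamma^1$ equals $\sigma_0$
and is $\ell$-regular on $\oB$. On a small neighborhood of $0$ among the real functions in $C^\infty_{\oB}$,
the function $s\mapsto d_B(\gamma^1+s)$ attains its minimum on a nonempty open set, as in the preceding
proof. Since $C_0^\infty(B)$ is dense in $C^\infty_{\oB}$, this set contains some $s^0\in C_0^\infty(B)$.

The anomaly $\sigma=\gamma^1+s^0-\sigma_0$ vanishes in the nonempty open set $O=B\setminus\supp s^0$.
Apply Lemma \ref{lem:local} to $\sigma_0+\sigma$, with this $O$ and $n=1$, and put
$\sigma'=\sigma+s(t)$ for a small $t\ne0$. Then $\int\sigma's_1\,dx=t$ with $s_1\in C_0^\infty(O)$.
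So $\sigma'$ does not vanish identically in $O$.
\finproof

\section{Concluding remarks}\label{sect5}

Finitely many eddy current experiments determine neither a smooth isotropic conductivity nor the
support of an anomaly. This remains true when the fields and the conductivity are known exactly
outside an arbitrarily small ball. The failure occurs on an open dense set, so no reconstruction method
based on such data can be exact on a nonempty open subset of $\cA$. Regularization, as in \cite{CLZ},
selects among conductivities that fit the data equally well, and uniqueness requires a more
restrictive class of unknowns.

We have not described the exceptional set $\cA\setminus\cA_0$. In particular, we do not claim that the
constant background belongs to $\cA_0$, and we do not prove that every set of sources admits an anomaly
with the data of that background. The proof also uses the finiteness of the set of experiments in an
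essential way. It says nothing about the responses to all sources or on an interval of frequencies;
see \cite{HRT} for the open uniqueness questions in that setting.

\end{document}
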